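\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\ZK{\mathcal{Z}_\K}
\def\OZK{\Omega\ZK}
\def\PP{\prod\mathcal{P}}
\def\k{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

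\title[Primes in loop space decompositions]{The number of primes in the loop space decomposition of a moment-angle complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanton and Vylegzhanin proved that the loop space of a moment-angle complex is a product of spheres and loops on spheres once finitely many primes are inverted. For a simplicial complex on $m$ vertices, their bound on these primes is triply exponential in $m$. We show that the number of primes which must be inverted is $m^{m-o(m)}$ in the worst case. An explicit set of primes with product at most $2^{m^m}$ always suffices, while for some complexes one loop homology group contains elements of every order up to $(cm/\log m)^m$. In particular, the loop homology of a moment-angle complex can have $p$-torsion when its homology has none, which answers a question of Stanton and Vylegzhanin.
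\end{abstract}
\maketitle

\section{Introduction}

Anick \cite{An92} conjectured that, at almost all primes, the loop space of a simply connected finite complex splits into spheres, loops on spheres and certain standard torsion spaces. Such a splitting computes homotopy groups from those of the factors, but it gives no information at the primes that were discarded. We determine how many primes have to be discarded to split the loop space of a moment-angle complex into spheres and loops on spheres.

Let $\K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ in which every singleton is a face. Its \emph{moment-angle complex} is the simply connected space
\[\ZK=\bigcup_{\sigma\in\K}(D^2)^\sigma\times(S^1)^{[m]\setminus\sigma}\subseteq(D^2)^m.\]
These spaces are basic objects of toric topology \cite{BP15}. Integral decompositions of $\OZK$ were obtained for flag complexes in \cite{PT19} and for two-dimensional complexes in \cite{St25}, and \cite{SV26} reduces the study of loop homology to complexes with complete $1$-skeleton.

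We follow the notation of \cite{SV}. Thus $\PP$ consists of the spaces homotopy equivalent to a finite type product of odd spheres and spaces $\Omega S^n$ with $n\geq3$, $n\neq4,8$. For a space or chain complex $X$, we write $\tau(X)$ for the set of primes $p$ such that its integral homology has $p$-torsion. The main theorem of Stanton and Vylegzhanin \cite[Theorem 3.21]{SV} states that
\begin{equation}\label{eq:SV}
\OZK\in\PP\quad\text{localised away from}\quad\tau(\OZK)\cup\{p:p<2m\}.
\end{equation}
The primes in $\tau(\OZK)$ cannot be omitted, since spaces in $\PP$ have torsion-free homology. Using Berglund's formula \cite{Be06}, it is shown in \cite{SV} that all these primes are at most $2^{m2^{2^m}}$. We remove one exponential from this bound, in a form that controls the product of all the primes, and we show that the resulting estimate is essentially optimal.

\begin{theorem}[Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:main}\leavevmode
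\begin{enumerate}
\item For every simplicial complex $\K$ on $m\geq3$ vertices, $\OZK\in\PP$ localised away from an explicit set of primes whose product is at most $2^{m^m}$.
\item There is a constant $c>0$ with the following property. For all sufficiently large $m$, there are a simplicial complex $\K$ on $[m]$ and an integer $q$ such that $H_q(\OZK;\ZZ)$ has an element of order $N$ for every positive integer $N\leq(cm/\log m)^m$.
\end{enumerate}
\end{theorem}

Let $e(m)$ be the least integer such that, for every $\K$ on $[m]$, we have $\OZK\in\PP$ localised away from some set of at most $e(m)$ primes. Theorem \ref{thm:main} gives
\[e(m)=m^{m-o(m)}.\]
The first prime at which the decomposition holds is also $m^{m-o(m)}$ in the worst case (Corollary \ref{cor:count}). By contrast, $\tau(\ZK)$ has at most $3^m\log_2m$ elements. So for the complexes in part (2), almost every torsion prime of $\OZK$ is absent from $H_*(\ZK;\ZZ)$. This answers \cite[Problem 3.17]{SV}, which asks whether $\tau(\OZK)\not\subseteq\tau(\ZK)$ can occur. For the \emph{largest} torsion prime we obtain doubly exponential upper and lower bounds, but these do not match (Corollary \ref{cor:largest}).

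Part (1) is a short deduction from \eqref{eq:SV} and a theorem of Backelin. Most of the paper is devoted to part (2). The difficulty is that $\ZK$ has only $2^m$ multidegrees, each containing at most $2^m$ cells, so the torsion has to come from long products in loop homology. We arrange that an ordered partition of a set of vertices spells out the digits of an integer $N$, and that an associated iterated commutator has order $N$. A probabilistic argument then fits enough such partitions into one simplicial complex.

The idea of doing arithmetic with commutator relations in loop homology goes back to Anick \cite{An85,An86} and Avramov \cite{Av86}, who constructed finite complexes whose loop homology has torsion of all orders. Moment-angle complexes cannot have that property, by \cite{SV}. We also borrow the device of repeated doubling from Newman's construction of small complexes with prescribed torsion \cite{Ne19}.

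The upper bound is proved in Section \ref{sec:upper}. In Section \ref{sec:blocks} we find retracts of a chain model for $\OZK$, and in Section \ref{sec:torsion} we construct such a retract containing torsion of a given order. Section \ref{sec:lower} contains the proof of the lower bound and its consequences.

\section{An upper bound for the set of primes}\label{sec:upper}

\subsection{Algebraic preliminaries}
We use a standard consequence of Hadamard's inequality; compare \cite[Lemma 3]{HKP17}.

\begin{lemma}\label{lem:hadamard}
Let $D$ be a chain complex of free abelian groups with a basis of size $f$. Suppose the boundary of each basis element is a signed sum of at most $m$ distinct basis elements. Then $|\Tors H_*(D)|\leq m^{f/4}$.
\end{lemma}
\begin{proof}
The differential $\partial:D\to D$ has rank $r\leq f/2$, since $\partial^2=0$. The torsion of $H_*(D)$ equals that of $D/\partial D$, so its order is the greatest common divisor of the $r\times r$ minors of $\partial$. Each minor has absolute value at most $m^{r/2}$.
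\end{proof}

For a field $\k$, let $\k[\K]=\k[v_1,\dots,v_m]/(\prod_{i\in J}v_i:J\notin\K)$ be the Stanley--Reisner ring, with $v_i$ in the $i$th unit multidegree. We identify subsets of $[m]$ with squarefree multidegrees. Put
\[\mathrm{P}_\k(x,z)=\sum_{s,\alpha}\dim\Tor^{\k[\K]}_s(\k,\k)_\alpha\,x^\alpha z^s.\]

\begin{theorem}[{\cite{Ba82}, \cite[Propositions 3.3 and 3.8]{SV}}]\label{thm:backelin}
The series $\prod_{i=1}^m(1+x_iz)/\mathrm{P}_\k(x,z)$ is a polynomial of degree at most one in each $x_i$. The Poincar\'e series of $H_*(\OZK;\k)$ is $\mathrm{P}_\k(t^2,\dots,t^2,t^{-1})/(1+t)^m$.\qed
\end{theorem}

\subsection{Complexes of ordered partitions}
For $J\subseteq[m]$, let $\B_J$ be the chain complex whose basis in degree $s$ consists of the ordered partitions $[\sigma_1|\dots|\sigma_s]$ of $J$ into non-empty faces of $\K$. The differential is
\[[\sigma_1|\dots|\sigma_s]\mapsto\sum_{i=1}^{s-1}(-1)^i[\sigma_1|\dots|\sigma_i\cup\sigma_{i+1}|\dots|\sigma_s],\]
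where the $i$th term is omitted if $\sigma_i\cup\sigma_{i+1}\notin\K$. This is the multidegree $J$ part of the bar construction of $\ZZ[\K]$, so $H_s(\B_J\otimes\k)=\Tor_s^{\k[\K]}(\k,\k)_J$. These complexes also compute the cohomology of complements of diagonal arrangements \cite{Do09}.

\begin{proposition}\label{prp:tau}
We have $\tau(\OZK)=\bigcup_{J\subseteq[m]}\tau(\B_J)$.
\end{proposition}
\begin{proof}
By the universal coefficient theorem, $\mathrm{P}_{\FF_p}\geq\mathrm{P}_\QQ$ coefficientwise. Hence the second part of Theorem \ref{thm:backelin} shows that $p\notin\tau(\OZK)$ if and only if $\mathrm{P}_{\FF_p}=\mathrm{P}_\QQ$. By the first part, $\mathrm{P}_\k$ is determined by its reduction modulo $(x_1^2,\dots,x_m^2)$. The reductions for $\FF_p$ and $\QQ$ agree exactly when no $H_*(\B_J)$ has $p$-torsion.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $m\geq3$ and $P(\K)=\{p:p<2m\}\cup\bigcup_{J\subseteq[m]}\tau(\B_J)$. Then $\OZK\in\PP$ localised away from $P(\K)$, and $\prod_{p\in P(\K)}p\leq2^{m^m}$.
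\end{theorem}
\begin{proof}
The first statement follows from \eqref{eq:SV} and Proposition \ref{prp:tau}. Let $F_m$ be the number of ordered partitions of $[m]$, with $F_0=1$. Then $F_m=\sum_{i\geq1}\binom miF_{m-i}$. It follows that $\bigoplus_J\B_J$ has rank at most $2F_m$. Since $\sum_{i\geq1}(\log2)^i/i!=1$, it also follows by induction that
\[F_m\leq m!\,(\log2)^{-m}\leq e\sqrt m\,(0.531m)^m.\]
The primes below $2m$ have product at most $4^{2m-1}$. By Lemma \ref{lem:hadamard},
\[m^{-m}\log_2\prod_{p\in P(\K)}p\leq\frac{4m-2}{m^m}+\frac e2\sqrt m\,(\log_2m)\,0.531^m.\]
The right hand side is less than $0.93$ for $m=3$, and both terms decrease for $m\geq3$.
\end{proof}

\section{Retracts of a chain model for the loop space}\label{sec:blocks}

\subsection{The cobar construction}
Let $C$ be the differential graded coalgebra over $\ZZ$ with basis $1,s,t$ in degrees $0,1,2$, where $s,t$ are primitive and $\partial t=s$. For $\sigma\subseteq J\subseteq[m]$, let $e(J,\sigma)\in C^{\otimes m}$ have $t$ in the positions of $\sigma$, $s$ in those of $J\setminus\sigma$, and $1$ elsewhere. The elements $e(J,\sigma)$ with $\sigma\in\K$ span a subcoalgebra $C(\K)$, in which $e(J,\sigma)$ has multidegree $J$. After changing signs of basis elements, $C(\K)_J$ is the augmented simplicial chain complex of the full subcomplex $\K_J$, with $\sigma$ placed in degree $|J|+|\sigma|$.

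The cobar construction $\Cob D$ of a coaugmented coalgebra $D$ is the tensor algebra on elements $\bar x$ of degree $|x|-1$, depending linearly on $x$ in the kernel of the counit. If $x$ has reduced coproduct $\sum x'\otimes x''$, then
\[d\bar x=-\overline{\partial x}+\sum(-1)^{|x'|}\,\overline{x'}\;\overline{x''}.\]

\begin{lemma}\label{lem:model}
For every $q$, $\Tors H_q(\OZK;\ZZ)\cong\Tors H_q(\Cob C(\K))$.
\end{lemma}
\begin{proof}
Franz \cite[Theorem 2.1 and Lemma 2.4]{Fr} constructs a quasi-isomorphism of coalgebras from $C(\K)$ to the normalised singular chains of $\ZK$, which sends $1$ to the basepoint. By the Eilenberg--Moore theorem, $H^*(\OZK;\ZZ)$ is therefore the cohomology of the bar construction of the dual algebra $C(\K)^*$. In each multidegree, this is a finite complex of finitely generated free groups, dual to the corresponding part of $\Cob C(\K)$. Now apply the universal coefficient theorem.
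\end{proof}

\subsection{Block systems}
Given disjoint sets $V_i$, we write $V_I=\bigcup_{i\in I}V_i$. The auxiliary complexes in the next definition may have ghost vertices.

\begin{definition}\label{def:block}
A \emph{block system} in $\K$ consists of pairwise disjoint sets $V_0,\dots,V_n\subseteq[m]$, partitions $V_i=O_i\sqcup W_i$ into non-empty sets, simplicial complexes $L_i$ on $W_i$, and subcomplexes $L_{ij}\subseteq L_i*L_j$ for $i<j$. They are required to satisfy two conditions.
\begin{enumerate}
\item Let $|I|\in\{1,2\}$. A set $\sigma\subseteq V_I$ is a face of $\K$ if and only if $\sigma\cap W_{I'}\in L_{I'}$ for every non-empty $I'\subseteq I$ with $O_{I'}\subseteq\sigma$.
\item No face of $\K$ contains three of the sets $O_i$.
\end{enumerate}
\end{definition}

Fix a block system. Consider the basis elements $e(V_I,\sigma)$ of $C(\K)$ with $O_I\subseteq\sigma$, where $I\subseteq\{0,\dots,n\}$. Their duals span a subalgebra of $C(\K)^*$ which is closed under the differential. Sending all other basis elements to zero therefore gives a quotient coalgebra $D$ of $C(\K)$. By condition (2),
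\[D=\ZZ\oplus\bigoplus_iD_i\oplus\bigoplus_{i<j}D_{ij},\]
where $D_I$ is the part in multidegree $V_I$.

By condition (1), we may identify $D_i$ with the augmented chain complex of $L_i$. If $x\in D_i$ is a simplex of dimension $r$, then
\begin{equation}\label{eq:degree}
|\bar x|=|W_i|+2|O_i|+r.
\end{equation}
Similarly, $D_{ij}$ is the subcomplex of $D_i\otimes D_j$ spanned by the tensors $x\otimes x'$ of faces with $x\cup x'\in L_{ij}$. Elements of $D_i$ are primitive, and the reduced coproduct of $x\otimes x'\in D_{ij}$ is $x\otimes x'+(-1)^{|x||x'|}x'\otimes x$. Using the graded commutator, define
\[\kappa:D_i\otimes D_j\to\Cob D,\qquad\kappa(x\otimes x')=(-1)^{|x|}[\bar x,\overline{x'}].\]
Then $d\kappa=\kappa\partial$, and the differential of $\Cob D$ is given by
\begin{equation}\label{eq:differential}
d\bar x=-\overline{\partial x}\quad(x\in D_i),\qquad d\bar x=-\overline{\partial x}+\kappa(x)\quad(x\in D_{ij}).
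\end{equation}

\begin{proposition}\label{prp:retract}
The projection $\pi:\Cob C(\K)\to\Cob D$ has a right inverse which is a map of differential graded algebras. In particular, $\Tors H_q(\Cob D)$ is isomorphic to a subgroup of $H_q(\OZK;\ZZ)$.
\end{proposition}
\begin{proof}
We first show that the surjection $\pi$ is a quasi-isomorphism in multidegree $V_I$ when $|I|\in\{1,2\}$. Filter both sides by word length. The associated graded complex of the source is, up to shifts, the direct sum of the complexes
\begin{equation}\label{eq:summand}
C(\K)_{J_1}\otimes\dots\otimes C(\K)_{J_s}
\end{equation}
over the ordered partitions $(J_1,\dots,J_s)$ of $V_I$ into non-empty sets.

Suppose that some $V_i$ meets two parts. Then one of these parts, say $J$, does not contain $O_i$. By condition (1), $\K_J$ is a cone whose apex is any vertex of $J\cap V_i$. Hence \eqref{eq:summand} is acyclic, and it maps to zero.

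In the remaining summands every part is a union of sets $V_i$. It is thus enough to check that $C(\K)_{V_{I'}}\to D_{I'}$ is a quasi-isomorphism for non-empty $I'\subseteq I$. Its kernel is the augmented chain complex of $\bigcup_{i\in I'}\mathcal N_i$, where $\mathcal N_i=\{\sigma\in\K_{V_{I'}}:O_i\not\subseteq\sigma\}$. Each $\mathcal N_i$ is a cone with apex in $W_i$, and so is $\mathcal N_i\cap\mathcal N_j$. The kernel is therefore acyclic.

We now define the right inverse on generators. In multidegree $V_i$, the target of $\pi$ is a bounded complex of free groups, so $\pi$ has a section which is a chain map. Products of these sections give a section over the subcomplex of words of length two in $(\Cob D)_{V_i\cup V_j}$. The quotient by this subcomplex is bounded and free, and $\pi$ is a surjective quasi-isomorphism in this multidegree. So the section extends to a chain map section on all of $(\Cob D)_{V_i\cup V_j}$. As $\Cob D$ is a tensor algebra, these choices define the required map. The last assertion follows from Lemma \ref{lem:model}.
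\end{proof}

\section{A block system with prescribed torsion}\label{sec:torsion}

\subsection{An auxiliary complex}
We say that a subgraph $X'$ of a simplicial complex $X$ \emph{carries} the image of $H_1(X';\ZZ)\to H_1(X;\ZZ)$.

\begin{lemma}\label{lem:head}
For each $\lambda\geq1$ there is a two-dimensional simplicial complex $X$, with an odd number of vertices not exceeding $27(\lambda+1)$, such that $H_1(X;\ZZ)\cong\ZZ^3$ and each of the following subgroups is carried by a subgraph:
\begin{enumerate}
\item the span of one or two of the standard basis vectors;
\item the span of any one vector with entries in $[-2^\lambda,2^\lambda]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a polygon with $9(\lambda+1)$ edges, labelled $u_{i,t},u'_{i,t},v_{i,t}$ for $1\leq i\leq3$ and $0\leq t\leq\lambda$. For each edge $g$, add a vertex joined to both ends of $g$. This creates a detour around $g$ and a hollow triangle $T_g$.

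For a set $U$ of labels, let $\Gamma_U$ be the simple cycle which goes around the polygon and takes the detour exactly at the edges in $U$. The first homology of the graph is free on $[\Gamma_\varnothing]$ and the $[T_g]$. With suitable orientations, $[\Gamma_U]=[\Gamma_\varnothing]+\sum_{g\in U}[T_g]$.

Attach a cone over $\Gamma_U$, with a new apex, for $U=\varnothing$ and for all sets
\[\{u_{i,t},v_{i,t}\},\qquad\{u'_{i,t},v_{i,t}\},\qquad\{u_{i,t},u'_{i,t},v_{i,t+1}\}\quad(t<\lambda).\]
The resulting complex has $27\lambda+25$ vertices. Add an isolated vertex if this number is even, and call the result $X$. Then $H_1(X;\ZZ)$ is free on the three classes $[T_{u_{i,0}}]$, and
\[[T_{u_{i,t}}]=2^t[T_{u_{i,0}}]=-[T_{v_{i,t}}].\]
The subgroups in (1) are carried by one or two triangles. By binary expansion, every vector in (2) is the class of some $\Gamma_U$.
\end{proof}

\subsection{The torsion class}\label{subsec:system}
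Fix $n\geq2$, $\lambda\geq1$ and a complex $X$ as in Lemma \ref{lem:head}. Denote the standard basis of $H=H_1(X;\ZZ)$ by $k,e_0,e_1$. Put
\[h_0=h_n=0,\qquad h_j=e_{j\bmod2}\quad(0<j<n).\]
Let $L_0=X$, with vertex set $W_0$. For $1\leq j\leq n$, let $L_j$ be the discrete complex on a four-element set $W_j=\{a_j,b_j,c_j,w_j\}$. The vertex $w_j$ serves only to make a degree even. For $1\leq i<j\leq n$, let $L_{ij}$ be the $4$-cycle obtained as the join of the discrete sets $\{b_i,c_i\}$ and $\{a_j,b_j\}$.

Finally, let $1\leq j\leq n$ and $0\leq r<B\leq2^\lambda$. Choose subgraphs $X_a,X_b,X_c$ of $X$ carrying the subgroups
\[Z_a=\langle k,h_{j-1}\rangle,\qquad Z_b=\langle h_{j-1}-Bh_j-rk\rangle,\qquad Z_c=\langle k,h_j\rangle,\]
and set
\[L_{0j}(B,r)=X\cup(X_a*a_j)\cup(X_b*b_j)\cup(X_c*c_j)\subseteq L_0*L_j.\]

\begin{proposition}\label{prp:order}
Let $0\leq r_j<B_j\leq2^\lambda$ for $1\leq j\leq n$, and suppose that
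\[N=r_1+B_1r_2+B_1B_2r_3+\dots+B_1\cdots B_{n-1}r_n\]
is at least $2$. Suppose $\K$ has a block system with the complexes $L_i,L_{ij}$ above and $L_{0j}=L_{0j}(B_j,r_j)$. Then $H_q(\OZK;\ZZ)$ has an element of order $N$, where $q=|W_0|+1+4n+2\sum_{i=0}^n|O_i|$.
\end{proposition}
\begin{proof}
By Proposition \ref{prp:retract}, it suffices to find such an element in $H_q(\Cob D)$. A class $h\in H$ represented by a cycle $z\in D_0$ gives the class of $\bar z$ in $H_*(\Cob D)$, which we also call $h$. Let $y_j$ and $y'_j$ be the classes of $\overline{a_j-b_j}$ and $\overline{c_j-b_j}$. All of these have even degree by \eqref{eq:degree}, so their commutators are ordinary ones. We will show that the degree $q$ class
\[\omega=\ad y_n\cdots\ad y_1(k)\]
has order $N$. Define $N_n=0$ and $N_{j-1}=r_j+B_jN_j$, so that $N_0=N$.

\smallskip\emph{Step 1: $N\omega=0$.}
By \eqref{eq:differential}, $\kappa(x)$ is a boundary for every cycle $x\in D_{ij}$. Taking $x=(c_i-b_i)\otimes(a_j-b_j)$ gives
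\begin{equation}\label{eq:commute}
[y'_i,y_j]=0\qquad(1\leq i<j\leq n).
\end{equation}

Now fix $j$, and let $h\in Z_a$ and $h'\in Z_c$ satisfy $h-h'\in Z_b$. Choose $1$-cycles $z_a,z_b,z_c$ in $X_a,X_b,X_c$ representing $h$, $h'-h$ and $-h'$. There is a $2$-chain $\zeta$ in $X$ with $\partial\zeta=z_a+z_b+z_c$. The cycle
\[z_a\otimes(a_j-b_j)+z_c\otimes(c_j-b_j)+\partial(\zeta\otimes b_j)=z_a\otimes a_j+z_b\otimes b_j+z_c\otimes c_j\pm\zeta\otimes\varnothing\]
of $D_0\otimes D_j$ lies in $D_{0j}$. Applying $\kappa$ and using $\kappa\partial=d\kappa$, we get $[y_j,h]=[y'_j,h']$. In particular,
\begin{equation}\label{eq:transfer}
[y_j,k]=[y'_j,k],\qquad[y_j,h_{j-1}]=[y'_j,B_jh_j+r_jk].
\end{equation}

For $0\leq j\leq n$ and $h\in H$, put
\[\omega_j(h)=\ad y_n\cdots\ad y_{j+1}\,\ad y'_1\cdots\ad y'_j(h).\]
In the expression for $\omega_{j-1}(h)$, relation \eqref{eq:commute} lets us move $\ad y_j$ to the right of $\ad y'_1\cdots\ad y'_{j-1}$. Then \eqref{eq:transfer} gives
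\[\omega_{j-1}(k)=\omega_j(k),\qquad\omega_{j-1}(h_{j-1})=B_j\omega_j(h_j)+r_j\omega_j(k).\]
Thus $\omega_j(k)=\omega$ for all $j$. Since $h_n=0$, descending induction gives $\omega_j(h_j)=N_j\omega$. Since $h_0=0$, we conclude that $N\omega=0$.

\smallskip\emph{Step 2: a representation of $\Cob D$.}
Let $R=\ZZ/N$. For $1\leq j\leq n$, choose a homomorphism $\phi_j:H\to R$ with
\[\phi_j(k)=1,\qquad\phi_j(h_{j-1})=N_{j-1},\qquad\phi_j(h_j)=N_j.\]
This is possible because the non-zero vectors among $k,h_{j-1},h_j$ are distinct basis vectors, and $N_0=N_n=0$ in $R$. Put $\phi_0=\phi_1$. For the subgroups used to define $L_{0j}$, we then have
\begin{equation}\label{eq:phi}
\phi_{j-1}=\phi_j\ \text{on }Z_a,\qquad\phi_j=0\ \text{on }Z_b.
\end{equation}

Let $M=R\xi\oplus\Mat_{n+1}(R)$, with matrix units $E_{ij}$ for $0\leq i,j\leq n$. Define endomorphisms $Y_j,Y'_j$ and $T(h)$ of $M$ by the following rules, in which $A$ is a matrix:
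\begin{gather*}
Y_jA=AE_{j-1,j},\qquad Y'_jA=E_{j-1,j}A,\qquad Y_j\xi=Y'_j\xi=0,\\
T(h)A=0,\qquad T(h)\xi=\operatorname{diag}(\phi_0(h),\dots,\phi_n(h)).
\end{gather*}
Every $Y'_i$ commutes with every $Y_j$. The commutators $[Y_j,T(h)]$ and $[Y'_j,T(h)]$ vanish on matrices, and
\begin{equation}\label{eq:action}
[Y_j,T(h)]\xi=\phi_{j-1}(h)E_{j-1,j},\qquad[Y'_j,T(h)]\xi=\phi_j(h)E_{j-1,j}.
\end{equation}

We construct a ring homomorphism $\rho:\Cob D\to\End_R(M)$ with $\rho d=0$. As $d$ is a derivation, it is enough to arrange this on generators.

Since the $1$-cycles of $X$ are a direct summand of the $1$-chains, the quotient map from cycles to $H$ extends to a homomorphism $\theta$ on all $1$-chains. For $x\in D_0$, put $\rho(\bar x)=T(\theta x)$ if $x$ is a $1$-chain, and $\rho(\bar x)=0$ in other dimensions. For $j\geq1$, put $\rho(\bar a_j)=Y_j$ and $\rho(\bar c_j)=Y'_j$, and send the generators given by the other faces of $L_j$ to zero. Then $\rho(d\bar x)=0$ for all $x\in D_i$.

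By \eqref{eq:differential}, it remains to define $\rho$ on the generators from $D_{ij}$ so that
\begin{equation}\label{eq:extend}
\rho(\overline{\partial x})=\rho\kappa(x)\qquad(x\in D_{ij}).
\end{equation}
If $i\geq1$, the only face on which $\rho\kappa$ could be non-zero is $c_i\otimes a_j$, where its value is $\pm[Y'_i,Y_j]=0$. So we send these generators to zero.

If $i=0$, then $\rho\kappa$ is supported on the two-dimensional faces of $L_{0j}$. A $2$-cycle with coefficients in $R$ has the form
\[x=z_a\otimes a_j+z_b\otimes b_j+z_c\otimes c_j+\zeta\otimes\varnothing,\]
where $z_a,z_b,z_c$ are cycles of $X_a,X_b,X_c$ with coefficients in $R$ and $z_a+z_b+z_c=\pm\partial\zeta$. Cycles of a graph with coefficients in $R$ lift to integral cycles, so $\theta z_a$ and $\theta z_b$ lie in the images of $Z_a$ and $Z_b$ in $H\otimes R$. Also $\theta z_a+\theta z_b+\theta z_c=0$. By \eqref{eq:action}, $\rho\kappa(x)$ vanishes on matrices and sends $\xi$ to $\pm E_{j-1,j}$ times
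\[\phi_{j-1}(\theta z_a)+\phi_j(\theta z_c)=\phi_j(\theta z_a+\theta z_c)=-\phi_j(\theta z_b)=0.\]
Here we have used \eqref{eq:phi}. Hence $\rho\kappa$ vanishes on all cycles of $D_{0j}\otimes R$, and so it factors through $\partial(D_{0j}\otimes R)$. The free $\ZZ/N$-module $\End_R(M)$ is injective, so this factorisation extends to $D_{0j}\otimes R$. The extension defines $\rho$ on the remaining generators and satisfies \eqref{eq:extend}.

\smallskip\emph{Step 3: the order of $\omega$.}
The map $\rho$ induces a ring homomorphism on $H_*(\Cob D)$. Each $Y_j$ kills $\xi$, and $T(k)\xi$ is the identity matrix. Therefore
\[\rho(\omega)\xi=Y_n\cdots Y_1T(k)\xi=E_{01}E_{12}\cdots E_{n-1,n}=E_{0n}.\]
This element has additive order $N$. Together with Step 1, this shows that $\omega$ has order $N$.
\end{proof}

\section{Moment-angle complexes with many torsion primes}\label{sec:lower}

\subsection{Separated sequences}
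We will place many block systems in one complex, with the sets $O_j$ drawn from a common pool of vertices. The next definition ensures that they do not interfere.

Let $Q$ be a set with $n\ell$ elements, and let $\F_1,\dots,\F_n$ be families of $\ell$-element subsets of $Q$. A sequence $(S_1,\dots,S_n)\in\F_1\times\dots\times\F_n$ is \emph{separated} if its terms are pairwise disjoint and, for all $i\neq j$, the only member of $\F_j$ contained in $S_i\cup S_j$ is $S_j$.

\begin{lemma}\label{lem:separated}
The families can be chosen so that there are at least $\frac12(n/e)^{n\ell}(2n^24^\ell)^{-n}$ separated sequences.
\end{lemma}
\begin{proof}
Put each $\ell$-element set into each $\F_j$ independently with probability $\delta=1/(2n^24^\ell)$. Fix an ordered partition $(S_1,\dots,S_n)$ of $Q$ into $\ell$-element sets. It is separated if $S_j\in\F_j$ for all $j$ and if none of at most $n^24^\ell$ further choices is made. This has probability at least $\delta^n(1-n^24^\ell\delta)=\delta^n/2$. There are at least $(n!)^\ell\geq(n/e)^{n\ell}$ such partitions, since we may divide $Q$ into $\ell$ groups of size $n$ and give one element of each group to each part. Now take expectations.
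\end{proof}

We next assign digits to the members of the families, so that every string of digits occurs.

\begin{lemma}\label{lem:digits}
Let $\lambda\geq1$, let $\F_1,\dots,\F_n$ be sets of size at most $2^\lambda$, and let $\G\subseteq\prod_j\F_j$ be non-empty. There are integers $1\leq B_j\leq2^\lambda$ and maps $r_j:\F_j\to\{0,\dots,B_j-1\}$ such that the induced map $\G\to\prod_j\{0,\dots,B_j-1\}$ is surjective and
\[B_1\cdots B_n\geq|\G|\,(8n\lambda^2)^{-n}.\]
\end{lemma}
\begin{proof}
Regard the initial segments of elements of $\G$ as the nodes of a rooted tree, with the segments of length $j$ at level $j$. For $j=n,\dots,1$ in turn, we prune the tree so that all nodes at level $j-1$ have the same number $\Lambda_j$ of children.

At stage $j$, all nodes at level $j$ have equally many leaves below them. Sort the nodes at level $j-1$ into $\lambda+1$ classes, according to the interval $[2^t,2^{t+1})$ which contains their number of children. Keep only a class with the most children in total, and keep $\Lambda_j=2^t$ children of each of its nodes, together with all their descendants. At least a fraction $1/(2\lambda+2)\geq1/(4\lambda)$ of the leaves survive. At the end, $\Lambda_1\cdots\Lambda_n\geq|\G|(4\lambda)^{-n}$.

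Set $B_j=\lceil\Lambda_j/(2n\lambda)\rceil$. These integers satisfy the stated inequalities. It suffices to choose $r_j$ so that it takes every value on the last terms of the children of each node at level $j-1$. This is automatic if $B_j=1$. Otherwise $\Lambda_j/B_j\geq n\lambda$, and we choose the values of $r_j$ uniformly and independently. A given node misses a given value with probability $(1-1/B_j)^{\Lambda_j}\leq e^{-n\lambda}$. There are at most $2^{n\lambda}$ pairs of a node and a value, so a suitable $r_j$ exists.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every sufficiently large $m$, there are a simplicial complex $\K$ on $[m]$ and an integer $q$ for which $H_q(\OZK;\ZZ)$ has an element of order $N$ for every positive integer $N\leq(cm/\log m)^m$.
\end{theorem}
\begin{proof}
Set
\[\ell=\lfloor\log m\rfloor,\qquad\lambda=\lceil\ell\log_2m\rceil,\qquad n=\left\lfloor\frac{m-27(\lambda+1)-1}{\ell+5}\right\rfloor.\]
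Then $[m]$ contains pairwise disjoint sets $Q$, $\{o_0,\dots,o_n\}$ and $W_0,\dots,W_n$, where $|Q|=n\ell$ and the $W_j$ are as in Subsection \ref{subsec:system}.

Choose families $\F_j$ by Lemma \ref{lem:separated}, and note that $|\F_j|\leq m^\ell\leq2^\lambda$. Apply Lemma \ref{lem:digits} to the set of separated sequences. This gives bases $B_j$ and maps $r_j$ with
\[B_1\cdots B_n\geq\tfrac12(n/e)^{n\ell}\,(16n^34^\ell\lambda^2)^{-n}.\]
We have $n\ell=m-O(m/\log m)$ and $\log n=\log m-\log\log m+O(1)$. Hence
\[\log(B_1\cdots B_n)\geq n\ell\log n-O(m)=m\log m-m\log\log m-O(m),\]
and so $B_1\cdots B_n>(cm/\log m)^m$ for a suitable constant $c>0$.

Put $\F_0=\{\varnothing\}$. For $\sigma\subseteq[m]$, say that $S\in\F_j$ is \emph{active at $j$} if $S\cup\{o_j\}\subseteq\sigma$. Let $\K$ consist of the sets $\sigma$ with the following properties.
\begin{itemize}
\item[(a)] At most two of $o_0,\dots,o_n$ lie in $\sigma$.
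\item[(b)] If some set is active at $j$, where $0\leq j\leq n$, then $\sigma\cap W_j\in L_j$.
\item[(c)] If some set is active at $i$ and some set is active at $j$, where $1\leq i<j\leq n$, then $\sigma\cap(W_i\cup W_j)\in L_{ij}$.
\item[(d)] If $o_0\in\sigma$ and $S$ is active at $j\geq1$, then $\sigma\cap(W_0\cup W_j)\in L_{0j}(B_j,r_j(S))$.
\end{itemize}
These properties pass to subsets and hold for singletons. So $\K$ is a simplicial complex on $[m]$ without ghost vertices.

Let $2\leq N<B_1\cdots B_n$. Expanding $N$ in the mixed base $(B_1,\dots,B_n)$, we find a separated sequence $(S_1,\dots,S_n)$ with
\[N=\sum_{j=1}^nB_1\cdots B_{j-1}\,r_j(S_j).\]
Put $S_0=\varnothing$, $O_j=S_j\cup\{o_j\}$ and $V_j=O_j\cup W_j$. The sets $V_j$ are disjoint.

Suppose $\sigma\subseteq V_i\cup V_j$. Then nothing is active at an index other than $i$ or $j$, and $\sigma\cap Q\subseteq S_i\cup S_j$. Since the sequence is separated, the only sets which can be active at $i$ and $j$ are $S_i$ and $S_j$ respectively. (If one index is $0$, this is clear from cardinalities.) Thus (b)--(d) give condition (1) of Definition \ref{def:block}, with $L_{0j}=L_{0j}(B_j,r_j(S_j))$. Condition (2) follows from (a).

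By Proposition \ref{prp:order}, $H_q(\OZK;\ZZ)$ has an element of order $N$. The degree $q=|W_0|+3+n(2\ell+6)$ does not depend on $N$.
\end{proof}

\subsection{Consequences}
Recall the number $e(m)$ from the introduction. Let $g(m)$ be the maximum, over all $\K$ on $[m]$, of the least prime $p$ such that $\OZK\in\PP$ localised at $p$.

\begin{corollary}\label{cor:count}
There is a constant $c'>0$ such that, for all large $m$, both $e(m)$ and $g(m)$ lie between $(c'm/\log m)^m$ and $m^m$. In particular, both are $m^{m-o(m)}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:upper}, $|P(\K)|\leq m^m$. The primes up to $x$ have product greater than $2^x$ for large $x$, so some prime $p\leq m^m$ lies outside $P(\K)$. This gives the upper bounds.

For the complex in Theorem \ref{thm:lower}, every prime up to $x=(cm/\log m)^m$ lies in $\tau(\OZK)$ and must be inverted. For large $m$ there are at least $x/(2\log x)\geq x/2^m$ such primes, so we may take $c'=c/2$.
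\end{proof}

\begin{corollary}\label{cor:problem}
For all large $m$ there is a complex $\K$ on $[m]$ such that $\tau(\OZK)\setminus\tau(\ZK)$ has $m^{m-o(m)}$ elements.
\end{corollary}
\begin{proof}
The complex $C(\K)$ has rank at most $3^m$ and computes $H_*(\ZK;\ZZ)$. Lemma \ref{lem:hadamard} gives $|\tau(\ZK)|\leq\frac14\,3^m\log_2m$. Now use Theorems \ref{thm:upper} and \ref{thm:lower}.
\end{proof}

\begin{remark}
By the proof of Proposition \ref{prp:tau}, $\tau(\OZK)$ is the set of characteristics in which the multigraded Poincar\'e series of the residue field of $\k[\K]$ differs from its value in characteristic zero. So a Stanley--Reisner ring in $m$ variables can have $m^{m-o(m)}$ such characteristics, and no more than $m^m$.
\end{remark}

Following \cite{SV}, let $t(m)$ be the largest prime in $\tau(\OZK)$ as $\K$ ranges over the complexes on at most $m$ vertices. It is shown there that $\log_2t(m)$ grows faster than any polynomial and is at most $m2^{2^m}$.

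\begin{corollary}\label{cor:largest}
There is a constant $\varepsilon>0$ such that $2^{\varepsilon m}\leq\log_2t(m)\leq m^m$ for all large $m$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{thm:upper}. The lower bound comes from a theorem of Newman (\cite[Chapter 4]{Ne18}; see \cite[\S4]{Ne22}). It gives an absolute constant $A$ such that, for $d\geq2$, any finite abelian group $G$ is the torsion of $H_{d-1}(L;\ZZ)$ for a complex $L$ on at most $Ad(\log|G|)^{1/d}$ vertices. Apply this to $G=\ZZ/p$, where $p$ is a prime between $2^{2^d-1}$ and $2^{2^d}$. The vertex set $W$ of $L$ then has at most $2Ad$ elements.

Let $\K$ be the union of the simplex on $W$ and the cone over $L$ with a new apex $o$. It has a block system with $n=0$, $O_0=\{o\}$ and $L_0=L$. The words of length one form a direct summand of the complex $\Cob D$, and they give a shifted copy of the augmented chain complex of $L$. So $p\in\tau(\OZK)$ by Proposition \ref{prp:retract}.
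\end{proof}

Two gaps remain: the factor $\log m$ in Corollary \ref{cor:count}, and the distance between the bounds in Corollary \ref{cor:largest}.

\begin{problem}
Is $e(m)\geq(cm)^m$ for some $c>0$? Is $\log\log t(m)$ of order $m\log m$?
\end{problem}

The second question has arithmetic content. Suppose that $(\log\log t(m))/m\to\infty$. Listing all complexes on $[m]$, computing the torsion of the $\B_J$ and calling a factoring oracle would then produce a prime with at least $b$ binary digits in deterministic time $2^{b^{o(1)}}$. We are not aware of such an algorithm; see \cite{TCH12} for this problem.

\begin{thebibliography}{HKP17}

\bibitem[An85]{An85} D.~J. Anick, \emph{Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

\bibitem[An86]{An86} D.~J. Anick, \emph{A loop space whose homology has torsion of all orders}, Pacific J. Math. \textbf{123} (1986), 257--262.

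\bibitem[An92]{An92} D.~J. Anick, \emph{Single loop space decompositions}, Trans. Amer. Math. Soc. \textbf{334} (1992), 929--940.

\bibitem[Av86]{Av86} L.~L. Avramov, \emph{Torsion in loop space homology}, Topology \textbf{25} (1986), 155--157.

\bibitem[Ba82]{Ba82} J. Backelin, \emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de Poincar\'e--Betti rationnelles}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 607--610.

\bibitem[Be06]{Be06} A. Berglund, \emph{Poincar\'e series of monomial rings}, J. Algebra \textbf{295} (2006), 211--230.

\bibitem[BP15]{BP15} V.~M. Buchstaber and T.~E. Panov, \emph{Toric topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem[Do09]{Do09} N. Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.

\bibitem[Fr]{Fr} M. Franz, \emph{Dga models for moment-angle complexes}, arXiv:2006.01571.

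\bibitem[HKP17]{HKP17} C. Hoffman, M. Kahle and E. Paquette, \emph{The threshold for integer homology in random $d$-complexes}, Discrete Comput. Geom. \textbf{57} (2017), 810--823.

\bibitem[Ne18]{Ne18} A. Newman, Ph.D. thesis, The Ohio State University, 2018.

\bibitem[Ne19]{Ne19} A. Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom. \textbf{62} (2019), 433--460.

\bibitem[Ne22]{Ne22} A. Newman, \emph{A lower bound on the number of homotopy types of simplicial complexes on $n$ vertices}, arXiv:1804.06787.

\bibitem[PT19]{PT19} T. Panov and S. Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, Compos. Math. \textbf{155} (2019), 206--228.

\bibitem[St25]{St25} L. Stanton, \emph{Loop space decompositions of moment-angle complexes associated to two dimensional simplicial complexes}, arXiv:2407.10781.

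\bibitem[SV]{SV} L. Stanton and F. Vylegzhanin, \emph{Anick's conjecture for polyhedral products}, arXiv:2506.15573.

\bibitem[SV26]{SV26} L. Stanton and F. Vylegzhanin, \emph{A colimit decomposition for the loop homology of polyhedral products}, arXiv:2604.25344.

\bibitem[TCH12]{TCH12} T. Tao, E. Croot and H. Helfgott, \emph{Deterministic methods to find primes}, Math. Comp. \textbf{81} (2012), 1233--1246.

\end{thebibliography}

\end{document}
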